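\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Cauchy independent measures without separation]{Cauchy independent measures without separation: the sharp capacity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reznikov and Volberg, and then Eiderman, Reznikov and Volberg, characterized the Cauchy independence of extremal measures in separated discs by the condition $\mu(B)\le C_0\gamma(B\cap E)$. We remove the separation and bound the Cauchy operator by a multiple of $C_0^{3/2}$. The exponent is sharp, and the discs cannot be allowed to overlap. We also give a criterion for measures that are not extremal, and we determine which corkscrew domains can replace the disc. The results extend to Riesz transforms of codimension one.
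\end{abstract}

\maketitle

\section{Introduction}

For a positive Borel measure $\sigma$ in $\R^{n+1}$, $n\ge1$, let $\|\cR_\sigma\|$ be the supremum over $\ve>0$ of the norms in $L^2(\sigma)$ of the operators
$$
f\mapsto \cR_\ve(f\sigma)(x)=\int_{|x-y|>\ve}\frac{x-y}{|x-y|^{n+1}}f(y)\,d\sigma(y).
$$
For $n=1$ this is the Cauchy operator, up to conjugation of the kernel. Put
$$
\Theta(\sigma)=\sup_{x,r}\frac{\sigma(B(x,r))}{r^n},\qquad N(\sigma)=\max\bigl(\Theta(\sigma),\|\cR_\sigma\|\bigr).
$$
The quantity $N$ increases with $\sigma$, and $N(t\sigma)=tN(\sigma)$. If $\sigma$ has no atoms, then $N(\sigma)\asymp\|\cR_\sigma\|$, see \cite{D}. Following \cite{RV}, we say that measures $\mu_j$ with $N(\mu_j)\le1$ are {\it independent} ({\it Cauchy independent} if $n=1$) when $N(\sum_j\mu_j)<\infty$.

The letter $\gamma$ stands for analytic capacity if $n=1$, and for Lipschitz harmonic capacity if $n\ge2$. For a non-compact set it is the supremum over compact subsets. By the theorems of Tolsa \cite{T3} and Volberg \cite{V}, for Borel sets $F$,
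\begin{equation}\label{gop}
\gamma(F)\asymp\sup\{\|\nu\|:\ \nu\text{ is concentrated on }F,\ N(\nu)\le1\}.
\end{equation}
Balls and discs are open unless we say otherwise.

\subsection{Cauchy independence in discs that may touch}

Here is our main result in its planar form.

\begin{theorem}\label{main}
Let $D_j$ be closed discs with disjoint interiors, and let $\kappa\ge1$. Let $\mu_j$ be measures on compact sets $E_j\subset D_j$, with $N(\mu_j)\le1$ and $\gamma(E_j)\le\kappa\|\mu_j\|$. Put $\mu=\sum_j\mu_j$ and $E=\bigcup_jE_j$. The family $\{\mu_j\}$ is Cauchy independent if and only if, for some $C_0\ge1$,
\begin{equation}\label{mainc}
\mu(B)\le C_0\gamma(B\cap E)\qquad\text{for every disc }B.
\end{equation}
In this case, with an absolute constant $A$,
\begin{equation}\label{bound}
N(\mu)\le A\,\kappa^{1/2}C_0^{3/2}.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] for all $\kappa$ and $C_0$ exceeding an absolute constant, \eqref{bound} is optimal up to the value of $A$, even among families with disjoint $20D_j$;
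\item[(b)] for every $0<\lambda<1$, the criterion is false if only the discs $\lambda D_j$ are required to be disjoint.
\end{itemize}
\end{theorem}

Reznikov and Volberg \cite{RV} proved the criterion when the discs $20D_j$ are disjoint. Eiderman, Reznikov and Volberg \cite{ERV} replaced $20$ by any $\lambda>1$, with constants depending on $\lambda$. Neither statement specifies the dependence on $C_0$ and $\kappa$. By Theorem \ref{main}, the exact range is $\lambda\ge1$.

Both proofs rest on a theorem of Nazarov and Volberg \cite{NV}, which is the qualitative planar form of the next statement. We do not use their theorem, and our argument gives its sharp version.

\begin{theorem}\label{haus}
Let $E\subset\R^{n+1}$ be a Borel set, let $C_0\ge1$, and suppose that $\cH^n(B\cap E)\le C_0\gamma(B\cap E)$ for all balls $B$. Then $N(\cH^n|E)\le A(n)C_0^{3/2}$. The exponent $3/2$ cannot be decreased.
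\end{theorem}

The power $3/2$ is also optimal in a different estimate of analytic capacity, due to Murai \cite{M}.

\subsection{Other shapes, and measures that are not extremal}

Let $\cH^n_\infty$ denote Hausdorff content. We call a compact set $\Gamma$ of positive diameter {\it $K$-tame} if
\begin{itemize}
\item[(T1)] $\cH^n_\infty(\Gamma\cap B(z,r))\ge r^n/K$ for $z\in\Gamma$ and $0<r\le\diam\Gamma$;
\item[(T2)] $N(\sigma)\le K\Theta(\sigma)$ for every measure $\sigma$ on $\Gamma$.
\end{itemize}
Let $\Omega_j$ be disjoint non-empty bounded open sets, and let $D_j=\overline{\Omega_j}$. The family $\{D_j\}$ is {\it $K$-admissible} if each $\partial\Omega_j$ is $K$-tame, and every ball $B(x,r)$ meets at most $K$ sets $D_j$ of diameter greater than $r$.

Recall the {\it two-sided corkscrew condition} for an open set $\Omega$: for $z\in\partial\Omega$ and $0<r\le\diam\Omega$, each of $B(z,r)\cap\Omega$ and $B(z,r)\setminus\overline\Omega$ contains a ball of radius $cr$. It implies (T1) for $\partial\Omega$, as one sees by projecting along the line through the centers of these two balls. For disjoint sets with the same $c$, it implies the last condition of admissibility by comparison of volumes. Also, (T2) holds on uniformly rectifiable sets, since $\sigma\le A\Theta(\sigma)\cH^n|\Gamma$ and $N(\cH^n|\Gamma)<\infty$ there \cite{DS}. Thus non-overlapping balls, cubes, or planar chord-arc domains with uniform constants form admissible families.

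\begin{theorem}\label{general}
Let $\{D_j\}$ be $K$-admissible. Let $\mu_j$ be finite measures on $D_j$, let $E_j\subset D_j$ be compact, and put $E=\bigcup_jE_j$. Suppose that $\gamma(E_j)\le\kappa\|\mu_j\|$ for all $j$, and that
\begin{equation}\label{weakc}
\sum_{j:\,D_j\subset B}\|\mu_j\|\le C_0\gamma(B\cap E)\qquad\text{for every ball }B.
\end{equation}
Then
$$
N\Bigl(\sum_j\mu_j\Bigr)\le A(n,K)\Bigl(\sup_jN(\mu_j)+C_0\sqrt{1+\kappa C_0}\Bigr).
$$
\end{theorem}

Here $\mu_j$ need not live on $E_j$. In fact, independence depends only on the masses of the measures.

\begin{theorem}\label{masses}
Let $\{D_j\}$ be $K$-admissible, and let $\mu_j,\mu_j'$ be finite measures on $D_j$ with $\|\mu_j\|\le\|\mu'_j\|$. Then
$$
N\Bigl(\sum_j\mu_j\Bigr)\le A(n,K)\Bigl(\sup_jN(\mu_j)+N\Bigl(\sum_j\mu'_j\Bigr)\Bigr).
$$
\end{theorem}

For separated balls this comparison principle is due to Nazarov, Tolsa and Volberg \cite{NToV}; see \cite[Section 3]{ERV}.

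An example in \cite{ERV} shows that the extremality assumption $\gamma(E_j)\le\kappa\|\mu_j\|$ cannot just be erased from Theorem \ref{main}. It can be removed if one tests on different sets.

\begin{corollary}\label{cor}
Let $\{D_j\}$ be $K$-admissible, and let $F_j\subset D_j$ be compact.
\begin{itemize}
\item[(a)] Let $\mu_j$ be any measures on $D_j$ with $N(\mu_j)\le1$, and suppose that $\gamma(F_j)\asymp\|\mu_j\|$ uniformly in $j$. (If $D_j$ is a ball, the concentric closed ball of radius $\|\mu_j\|^{1/n}$ will do.) Then $\{\mu_j\}$ is independent if and only if \eqref{weakc} holds with $E=\bigcup_jF_j$ and some $C_0$.
\item[(b)] If $E_j\subset D_j$ are compact and $\gamma(E_j)\le\gamma(F_j)$ for all $j$, then $\gamma(\bigcup_jE_j)\le A(n,K)\gamma(\bigcup_jF_j)$.
\end{itemize}
\end{corollary}

Finally, (T2) is exactly what the criterion requires of the shape.

\begin{theorem}\label{shape}
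Let $\Omega\subset\R^{n+1}$ be a non-empty bounded open set with the two-sided corkscrew condition. The following are equivalent.
\begin{itemize}
\item[(a)] Let $\Omega_j$ be any disjoint similar copies of $\Omega$, and let $\mu_j$ be measures on compact sets $E_j\subset\overline{\Omega_j}$, with $N(\mu_j)\le1$ and $\gamma(E_j)\le\kappa\|\mu_j\|$ for some $\kappa$. Then \eqref{mainc}, assumed for all balls, implies that $\{\mu_j\}$ is independent.
\item[(b)] Every measure $\sigma$ on $\partial\Omega$ with $\Theta(\sigma)<\infty$ has $N(\sigma)<\infty$.
\end{itemize}
\end{theorem}

All the upper bounds come from one stopping time argument, given in Sections \ref{begin} and \ref{finish}. Section \ref{pot} contains the estimate that replaces separation, and the examples are in Section \ref{sh}.

From now on $\gamma$ means the right-hand side of \eqref{gop}; this changes only dimensional constants. The constants $A$, $c$, and those implicit in $\lesssim$ and $\asymp$, may depend on $n$, on $K$, and on the parameter $H$ when there is one.

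\section{The Jones--Wolff potential near a tame set}\label{pot}

Let $\varphi_{x,r}(y)=\min\bigl(1,(2-|y-x|/r)_+\bigr)$, and define
$$
\theta_\sigma(x,r)=\frac1{r^n}\int\varphi_{x,r}\,d\sigma,\qquad
b_\sigma(x,r)=\inf_\Pi\frac1{r^{n+2}}\int\varphi_{x,r}(y)\dist(y,\Pi)^2d\sigma(y),
$$
where $\Pi$ runs over hyperplanes. It is enough to use those that meet $\overline B(x,2r)$. For a non-empty set $G$ put
$$
a_\sigma=\theta_\sigma b_\sigma,\qquad J_\sigma(x)=\int_0^\infty a_\sigma(x,r)\frac{dr}r,\qquad
J^G_\sigma(x)=\int_{\dist(x,G)}^\infty a_\sigma(x,r)\frac{dr}r .
$$
The number $a_\sigma(x,r)$ increases with $\sigma$ and depends only on $\sigma|B(x,2r)$. Since $|\varphi_{x,r}-\varphi_{x',r}|\le|x-x'|/r$, for $\Theta(\sigma)\lesssim1$ we have
\begin{equation}\label{lip}
a_\sigma(x,r)\le4\theta_\sigma(x,r)^2\lesssim1,\qquad |a_\sigma(x,r)-a_\sigma(x',r)|\lesssim\frac{|x-x'|}r .
\end{equation}
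Replacing $\varphi_{x,r}$ by the indicator of $B(x,r)$ gives the usual square function built from the $\beta_2$-numbers, which is pointwise comparable to $J_\sigma$. We use the following deep result.

\begin{theorem}\label{known}
For every finite compactly supported measure $\sigma$ with $\Theta(\sigma)<\infty$,
\begin{gather}
\int J_\sigma\,d\sigma\lesssim N(\sigma)^2\|\sigma\|,\label{DT}\\
\sup_{\ve>0}\|\cR_\ve\sigma\|^2_{L^2(\sigma)}\lesssim\int J_\sigma\,d\sigma+\Theta(\sigma)^2\|\sigma\|.\label{GS}
\end{gather}
\end{theorem}

For $n=1$ it is due to Azzam and Tolsa \cite{AT}. In general, \eqref{DT} is due to D\k{a}browski and Tolsa \cite[Theorem 1.2]{DT}, and \eqref{GS} to Girela-Sarri\'on \cite{G}. The next lemma is a standard consequence.

\begin{lemma}\label{T1}
If $\Theta(\mu)\le M$ and $\int_BJ_{\mu|B}\,d\mu\le M^2\mu(4B)$ for every ball $B$, then $N(\mu)\lesssim M$.
\end{lemma}

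\begin{proof}
We may assume that $M=1$. Given a cube $Q$, let $B$ be the concentric ball of radius $\diam Q$. By \eqref{GS},
$$
\int_Q|\cR_\ve(\mu|B)|\,d\mu\lesssim\mu(4B)\le\mu(\rho Q),\qquad\rho=8\sqrt{n+1}.
$$
By the growth of $\mu$, the oscillation of $\cR_\ve(\mu|B^c)$ on $Q$ is $\lesssim1$. Hence $\inf_c\int_Q|\cR_\ve\mu-c|\,d\mu\lesssim\mu(\rho Q)$, uniformly in $Q$ and $\ve$. For an antisymmetric kernel, this is the hypothesis of the non-homogeneous $T1$ theorem of Nazarov, Treil and Volberg, in the form given in \cite{T1}.
\end{proof}

We first show that domination on balls centered at a set controls the potential near that set.

\begin{lemma}\label{dom}
Let $H\ge1$, and let $\sigma,\nu$ be finite compactly supported measures with $\Theta(\sigma)\le H$ and $N(\nu)\le H$. Suppose that $G\neq\emptyset$ and
\begin{equation}\label{domh}
\sigma(B(z,r))\le H\nu(B(z,Hr)),\qquad z\in G,\ r>0.
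\end{equation}
Then $\int J^G_\sigma\,d\sigma\lesssim\|\nu\|$.
\end{lemma}

\begin{proof}
Write $\delta=\dist(\cdot,G)$ and $s=10Hr$. We claim that if $\delta(x)\le r$, then
\begin{equation}\label{point}
a_\sigma(x,r)\lesssim a_\nu(x,s)+e(x,r),\qquad e(x,r):=\frac1{r^{n+2}}\int_{B(x,2r)}\delta^2\,d\sigma .
\end{equation}
Apply \eqref{domh} to $B(z,4r)$, where $z\in G$ and $|z-x|<2r$. This gives $\theta_\sigma(x,r)\lesssim\theta_\nu(x,s)$.

Now let $\Pi$ meet $\overline B(x,2s)$. For $t\in2^{\mathbb Z}$ put $h=t/(100H)$ and
$$
S_t=\{y\in B(x,2r):\ t\le\dist(y,\Pi)<2t,\ \delta(y)<h\}.
$$
This set is empty unless $t\le22Hr$. Take a maximal $h$-separated subset $\{y_i\}$ of $S_t$, and points $z_i\in G$ with $|z_i-y_i|<h$. The balls $B(z_i,2h)$ cover $S_t$. The balls $B(z_i,2Hh)\subset B(y_i,3t/100)$ have bounded overlap and lie in $B(x,s)$. So \eqref{domh} gives
$$
\sigma(S_t)\lesssim\nu\{y\in B(x,s):\ t/2<\dist(y,\Pi)<3t\}.
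$$
Multiply by $t^2$ and sum over $t$. The points of $B(x,2r)$ outside all the $S_t$ satisfy $\dist(y,\Pi)\le200H\delta(y)$. Taking the infimum over $\Pi$, we obtain $b_\sigma(x,r)\lesssim b_\nu(x,s)+e(x,r)$. Since also $\theta_\sigma\lesssim1$, \eqref{point} follows.

It remains to integrate \eqref{point} over $\{(x,r):\delta(x)\le r\}$ against $d\sigma(x)\,dr/r$. In the integral defining $e$ we have $\delta\le3r$. By Fubini's theorem and the growth of $\sigma$, the contribution of $e$ is at most
$$
A\int_{\delta>0}\delta(y)^2\int_{\delta(y)/3}^\infty\frac{dr}{r^3}\,d\sigma(y)\lesssim\|\sigma\|\le H\|\nu\|.
$$
For the other term fix $r$, and take a maximal $r$-separated subset $\{z_i\}$ of $G$. The balls $B(z_i,3r)$ cover $\{\delta\le r\}$. If $x\in B(z_i,3r)$ and $w\in B(z_i,3Hr)$, then $B(x,2s)\subset B(w,3s)$, so $a_\nu(x,s)\lesssim a_\nu(w,3s)$. By \eqref{domh} and bounded overlap,
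$$
\int_{\delta\le r}a_\nu(x,s)\,d\sigma(x)\lesssim\int a_\nu(w,3s)\,d\nu(w).
$$
Integrate in $r$ and apply \eqref{DT} to $\nu$.
\end{proof}

\begin{lemma}\label{half}
Let $\sigma,\nu$ be finite compactly supported measures with $\Theta(\sigma)\le H$, $N(\nu)\le1$ and $\|\sigma\|\le H\|\nu\|$. Then $\nu\{J_\sigma\le A\}\ge\|\nu\|/2$ for some $A=A(n,H)$.
\end{lemma}

\begin{proof}
We may assume that $\nu\ne0$. Let $G$ be the set of $z$ such that $\sigma(B(z,r))\le\Lambda\nu(B(z,r))$ for all $r$. By the Besicovitch covering theorem, $\nu(G^c)\lesssim\|\sigma\|/\Lambda$. Fix $\Lambda\lesssim1$ so that $\nu(G^c)\le\|\nu\|/4$. Lemma \ref{dom}, applied to $\sigma+\nu$ and $\nu$, gives $\int_GJ_\sigma\,d\nu\lesssim\|\nu\|$. Now use Chebyshev's inequality.
\end{proof}

The next lemma is our substitute for separation. It bounds the contribution of all scales at which a measure is close to a tame set, assuming only the growth of the measure.

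\begin{lemma}\label{near}
Let $\Gamma$ be $K$-tame and $H\ge1$. If $\Theta(\sigma)\le H$ and $\sigma$ is concentrated within distance $H\diam\Gamma$ of $\Gamma$, then $\int J^\Gamma_\sigma\,d\sigma\lesssim\|\sigma\|$.
\end{lemma}

\begin{proof}
By (T2) and Lemma \ref{dom}, it suffices to find a measure $\nu$ on $\Gamma$ with
\begin{equation}\label{sweep}
\|\nu\|\le\|\sigma\|,\qquad\Theta(\nu)\lesssim1,\qquad\sigma(B(z,r))\le\nu(B(z,5r))\quad(z\in\Gamma,\ r>0).
\end{equation}
We sweep $\sigma$ onto $\Gamma$, small pieces first, in the manner of Tolsa's Calder\'on--Zygmund decomposition \cite{T2}.

Split $\R^{n+1}\setminus\Gamma$ into disjoint Whitney cubes $W$ with $\diam W\le\dist(W,\Gamma)$. Take finitely many of them, $W_1,\dots,W_I$, of positive measure, ordered so that $\ell_i=\dist(W_i,\Gamma)$ is non-decreasing. Pick $z_i\in\Gamma$ at distance $\ell_i$ from $W_i$. We shall define inductively measures $\nu_i$ of mass $\sigma(W_i)$ on $\Gamma\cap\overline B(z_i,\ell_i)$. Any point of this set is within $3\ell_i$ of any point of $W_i$. So at every stage, for any ball $B$ of radius $r$,
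\begin{equation}\label{smallp}
\sum_{k:\,\ell_k\le2r}\nu_k(B)\le\sigma(7B)\lesssim r^n.
\end{equation}

Suppose that $\eta=\nu_1+\dots+\nu_{i-1}$ has been defined, and consider the open set
$$
Z_i=\{z:\ \eta(B(z,t))>\Lambda t^n\text{ for some }t\le\ell_i\}.
$$
By \eqref{smallp}, $\eta(B(z_i,2\ell_i))\lesssim\ell_i^n$. The $5r$-covering lemma then gives $\cH^n_\infty(Z_i\cap\overline B(z_i,\ell_i))\lesssim\ell_i^n/\Lambda$. Since $\ell_i\le H\diam\Gamma$, (T1) allows us to fix $\Lambda\lesssim1$ so that the compact set $\Gamma\cap\overline B(z_i,\ell_i)\setminus Z_i$ has content $\gtrsim\ell_i^n\gtrsim\sigma(W_i)$. By Frostman's lemma it carries a measure $\nu_i$ of mass $\sigma(W_i)$ with $\Theta(\nu_i)\lesssim1$.

We check that $\Theta(\sum_k\nu_k)\lesssim1$. Given a ball $B$ of radius $r$, let $i$ be the last index with $\nu_i(B)>0$. If $\ell_i\le2r$, use \eqref{smallp}. Otherwise $B\subset B(z,2r)$ for some $z\notin Z_i$, so $\sum_k\nu_k(B)\le\Lambda(2r)^n+\nu_i(B)\lesssim r^n$.

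If $z\in\Gamma$ and $W_i$ meets $B(z,r)$, then $\ell_i<r$, and $\nu_i$ is concentrated on $B(z,4r)$. Now let the finite family exhaust all Whitney cubes of positive measure. Any weak limit point $\nu$ of the measures $\sigma|\Gamma+\sum_k\nu_k$ satisfies \eqref{sweep}.
\end{proof}

\begin{lemma}\label{glue}
Let $\Gamma$ be $K$-tame, $H\ge1$ and $\Theta(\mu)\le H$. Let $B_i$ be finitely many balls of radii $r_i\le H\diam\Gamma$, such that the $2B_i$ are disjoint and each $HB_i$ meets $\Gamma$. Let $V_i\subset HB_i$ be disjoint Borel sets. If $\tau_i$ are measures on $B_i$ with $N(\tau_i)\le1$ and $\|\tau_i\|\le\mu(V_i)$, then $\tau=\sum_i\tau_i$ satisfies $N(\tau)\lesssim1$.
\end{lemma}

\begin{proof}
If a ball $B$ of radius $r$ meets at most one $B_i$, then $\tau(B)\le r^n$. If it meets several, each of them has $r_i\le2r$, so $\tau(B)\le\mu(AB)\lesssim r^n$. Thus $\Theta(\tau)\lesssim1$.

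Let $\sigma$ be the restriction of $\tau$ to a ball. For $y\in B_i$ we have $\dist(y,\Gamma)\lesssim r_i$, and $a_\sigma(y,t)=a_{\sigma|B_i}(y,t)$ for $t\le r_i/2$. Hence
$$
J_\sigma(y)\le J_{\sigma|B_i}(y)+A+J^\Gamma_\sigma(y).
$$
By \eqref{DT} and Lemma \ref{near}, $\int J_\sigma\,d\sigma\lesssim\|\sigma\|$. Lemma \ref{T1} now applies.
\end{proof}

\section{Beginning the proof of the main estimate}\label{begin}

Theorems \ref{general} and \ref{masses} will both follow from the next proposition.

\begin{prop}\label{key}
Let $\{D_j\}$ be $K$-admissible, and let $L\ge1$. Let $\mu_j$ be measures on $D_j$ with $N(\mu_j)\le1$ and masses $m_j$. Suppose that non-empty classes $\cA_j$ of finite measures on $D_j$ have the following properties.
\begin{itemize}
\item[(i)] If $\nu'\le\nu\in\cA_j$, then $\nu'\in\cA_j$. The sum of two mutually singular members of $\cA_j$ is in $\cA_j$.
\item[(ii)] If $\nu\in\cA_j$ and $N(\nu)\le1$, then $\|\nu\|\le Lm_j$.
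\item[(iii)] For every ball $B$ there are $\nu_j\in\cA_j$, concentrated on $B$, with $N(\sum_j\nu_j)\le1$ and $\sum_j\|\nu_j\|\ge\sum_{D_j\subset B}m_j$.
\end{itemize}
Then $\mu=\sum_j\mu_j$ satisfies $N(\mu)\lesssim\sqrt L$.
\end{prop}

Write $d_j=\diam D_j$ and $\Gamma_j=\partial\Omega_j$. Since $D_k\cap\Omega_j=\emptyset$ for $k\ne j$, we have $\mu|\Omega_j=\mu_j|\Omega_j$. For a ball $B$ of radius $r$,
\begin{equation}\label{split}
\mu(B)\le\sum_{D_j\subset2B}m_j+\sum_{d_j>r}\mu_j(B).
\end{equation}
The first sum is at most $(2r)^n$ by (iii), and the second is at most $Kr^n$. So $\Theta(\mu)\lesssim1$.

Fix a ball $B_0$ of radius $R$, and put
$$
u(x,r)=\int_r^Ra_\mu(x,t)\frac{dt}t,\qquad0\le r\le R .
$$
By \eqref{lip},
\begin{equation}\label{ulip}
|u(x,r)-u(x',r)|\lesssim|x-x'|/r .
\end{equation}
For $t>R$ we have $a_{\mu|B_0}(x,t)\lesssim(R/t)^{2n}$, so $J_{\mu|B_0}(x)\le u(x,0)+A$. In view of Lemma \ref{T1}, our goal is
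\begin{equation}\label{goal}
\int_{B_0}u(x,0)\,d\mu(x)\lesssim L\,\mu(4B_0).
\end{equation}

We stop $u$ at integer levels, as in the John--Nirenberg lemma for Carleson measures (see \cite{DS}), and pass to doubling balls in the usual way (see \cite{T1}). Call a ball $B$ {\it doubling} if $0<\mu(20B)\le20^{n+2}\mu(B)$. For an integer $k\ge1$, let
$$
X_k=\{x\in B_0\cap\supp\mu:\ u(x,0)>k\}.
$$
Given $x\in X_k$, choose $r\in(0,R)$ with $u(x,r)=k$. Let $\rho$ be the largest of the numbers $20^{-i}r$, $i\ge0$, for which $B(x,\rho)$ is doubling. It exists for $\mu$-a.e.\ $x$: otherwise $\mu(B(x,t))=o(t^{n+1})$ as $t\to0$, which can happen only on a $\mu$-null set. Since the preceding balls are not doubling, $\theta_\mu(x,t)\lesssim(t/r)^2$ for $\rho\le t\le r$. Hence $|u(x,\rho)-k|\lesssim1$ by \eqref{lip}.

By the $5r$-covering lemma, we select from these balls a countable family $\cF_k$ such that the balls $4B$, $B\in\cF_k$, are disjoint, and the balls $20B$ cover almost all of $X_k$. If $B\in\cF_k$ has radius $\rho$, then $3B\subset4B_0$, and by \eqref{ulip}
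\begin{equation}\label{level}
|u(y,\rho)-k|\lesssim1,\qquad y\in3B.
\end{equation}
Let $\cF$ be the disjoint union of the families $\cF_k$, so that a ball occurring at several levels is counted several times. By doubling,
\begin{equation}\label{sumF}
\int_{B_0}u(x,0)\,d\mu\le\mu(B_0)+\sum_{k\ge1}\mu(X_k)\lesssim\mu(B_0)+\sum_{B\in\cF}\mu(B).
\end{equation}
The construction of $\cF$ has used only that $\Theta(\mu)\lesssim1$.

Let $B\in\cF$ have radius $\rho$, and let $\nu_j^B$ be the measures that (iii) gives for $2B$. An index $j$ with $D_j\cap2B\ne\emptyset$ is {\it small} for $B$ if $d_j\le\rho$, and {\it large} otherwise. The number of large indices is $\lesssim1$. By \eqref{split},
$$
\mu(B)\le\sum_{j\text{ small}}\|\nu^B_j\|+\sum_{j\text{ large}}\bigl(\|\nu^B_j\|+\mu_j(B)\bigr).
$$
So there are two cases. If the first sum is at least $\mu(B)/2$, we put $B$ in the family $\cG$. Otherwise there is a large index $j$ with
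\begin{equation}\label{second}
\max\bigl(\|\nu_j^B\|,\mu_j(B)\bigr)\ge c_1\mu(B),
\end{equation}
where $c_1=c_1(n,K)\in(0,1)$. We then choose one such $j$ and put $B$ in the family $\cG_j$.

\begin{lemma}[The first case]\label{first}
We have $\sum_{B\in\cG}\mu(B)\lesssim L\,\mu(4B_0)$.
\end{lemma}

\begin{proof}
Fix a point $x_j$ in each $D_j$. Let $B\in\cG\cap\cF_k$ have radius $\rho$, and put $\nu=\sum_{j\text{ small}}\nu_j^B$. Since $B$ is doubling, Lemma \ref{half} applies to $\mu|4B$ and $\nu$. So the set $Y=\{y\in2B:J_{\mu|4B}(y)\le A\}$ has $\nu(Y)\ge\mu(B)/4$. Call a small index $j$ {\it good} for $B$ if $D_j$ meets $Y$. By (ii),
\begin{equation}\label{charge}
\mu(B)\le4\sum_{j\text{ good}}\|\nu_j^B\|\le4L\sum_{j\text{ good}}m_j .
\end{equation}

Let $j$ be good for $B$, and take $y\in D_j\cap Y$. Since $B(y,2\rho)\subset4B$,
$$
0\le u(y,d_j)-u(y,\rho)\le J_{\mu|4B}(y)\le A.
$$
With \eqref{ulip} and \eqref{level}, this gives $|u(x_j,d_j)-k|\lesssim1$. Thus a given $j$ can be good at only boundedly many levels $k$. At each level it is good for at most one ball, because $D_j\subset3B$. As $3B\subset4B_0$, summing \eqref{charge} proves the lemma.
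\end{proof}

For the second case, let $\sigma_j$ be the restriction of $\mu$ to $\bigcup_{B\in\cG_j}3B$.

\begin{lemma}[The second case]\label{secondl}
For every $j$,
$$
\sum_{B\in\cG_j}\mu(B)\lesssim\|\sigma_j\|\lesssim Lm_j .
$$
\end{lemma}

\begin{proof}
Suppose that $y$ lies in balls $B\in\cG_j\cap\cF_k$ and $B'\in\cG_j\cap\cF_{k'}$, of radii $\rho\ge\rho'$. Then $B(y,2\rho)\subset3B$, so by \eqref{level}
$$
|k-k'|\le A+\int_{\rho'}^\rho a_{\sigma_j}(y,t)\frac{dt}t .
$$
If $y\notin\Omega_j$, then $\dist(y,\Gamma_j)=\dist(y,D_j)\le3\rho'$. If $y\in\Omega_j$, then the scales $t\le\dist(y,\Gamma_j)/2$ involve only $\sigma_j|\Omega_j$. In both situations
$$
|k-k'|\le A+J^{\Gamma_j}_{\sigma_j}(y)+\chi_{\Omega_j}(y)J_{\sigma_j|\Omega_j}(y).
$$
Balls of the same level are disjoint, and therefore
$$
\sum_{B\in\cG_j}\chi_B\lesssim1+J^{\Gamma_j}_{\sigma_j}+\chi_{\Omega_j}J_{\sigma_j|\Omega_j}.
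$$
Integrate against $\sigma_j$. This measure lives within distance $6d_j$ of $\Gamma_j$, so Lemma \ref{near} handles the second term. Since $\sigma_j|\Omega_j\le\mu_j$, \eqref{DT} handles the third. This proves the first inequality.

For the second one, select balls $B_i\in\cG_j$, now from all levels at once, such that the $4B_i$ are disjoint and the $20B_i$ cover $\bigcup_{B\in\cG_j}3B$. By doubling, $\|\sigma_j\|\lesssim\sum_i\mu(B_i)$. The balls with $\mu_j(B_i)\ge c_1\mu(B_i)$ contribute at most $m_j/c_1$ to this sum.

Consider any finite collection of the remaining balls. None of them is contained in $\Omega_j$, where $\mu=\mu_j$. Since $2B_i$ meets $D_j$, it meets $\Gamma_j$. By \eqref{second}, some multiple $\tau_i\le\nu_j^{B_i}$ of $\nu_j^{B_i}$ has mass $c_1\mu(B_i)$. Apply Lemma \ref{glue} to $\Gamma_j$, the balls $2B_i$, and the sets $V_i=B_i$. It shows that $\tau=\sum_i\tau_i$ has $N(\tau)\lesssim1$. By (i), $\tau\in\cA_j$. Property (ii), applied to a small multiple of $\tau$, gives $c_1\sum_i\mu(B_i)=\|\tau\|\lesssim Lm_j$, as required.
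\end{proof}

\section{Finishing the proof of the main estimate}\label{finish}

It remains to sum Lemma \ref{secondl} over $j$. If $\cG_j\ne\emptyset$, then $D_j$ meets $3B_0$. If in addition $d_j\le R$, then $D_j\subset4B_0$, and we use $\|\sigma_j\|\lesssim Lm_j$. Only boundedly many such indices have $d_j>R$, and for them we use $\|\sigma_j\|\le\mu(4B_0)$. Together with Lemma \ref{first}, this yields
$$
\sum_{B\in\cF}\mu(B)\lesssim L\,\mu(4B_0).
$$
By \eqref{sumF} we get \eqref{goal}. Lemma \ref{T1} with $M\asymp\sqrt L$ completes the proof of Proposition \ref{key}. \qed

\section{Proofs of the independence theorems}

\begin{proof}[Proof of Theorem \ref{masses}]
After multiplying each $\mu_j'$ by a number in $[0,1]$, we may assume that $\|\mu_j'\|=\|\mu_j\|$. By homogeneity, we may also assume that $N(\mu_j)\le1$ and $N(\sum\mu_j')\le1$. Apply Proposition \ref{key} with $\cA_j=\{\nu:\nu\le\mu_j'\}$ and $L=1$. In (iii) take $\nu_j=\mu_j'$ if $D_j\subset B$, and $\nu_j=0$ otherwise.
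\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Condition \eqref{weakc}, for a ball of radius $2d_j$ containing $D_j$, gives $\|\mu_j\|\lesssim C_0d_j^n$. By (T1), Frostman's lemma and (T2), there is a measure $\mu_j'$ on $\Gamma_j$ with $\|\mu_j'\|=\|\mu_j\|$ and $N(\mu_j')\le A_1C_0$, where $A_1=A_1(n,K)\ge2$.

We apply Proposition \ref{key} to the measures $\mu_j'/(A_1C_0)$, taking for $\cA_j$ all finite measures on $E_j$. Property (i) is clear, and (ii) holds with $L=1+A_1\kappa C_0$. For (iii), take $\nu$ on $B\cap E$ with $N(\nu)\le1$ and $\|\nu\|\ge\gamma(B\cap E)/2$, let $\nu_j$ be its restriction to $E_j\setminus\bigcup_{i<j}E_i$, and use \eqref{weakc}. We conclude that $N(\sum\mu_j')\lesssim C_0\sqrt{1+\kappa C_0}$. Theorem \ref{masses} finishes the proof.
\end{proof}

\begin{proof}[Proof of the criterion and of \eqref{bound} in Theorem \ref{main}]
Condition \eqref{mainc} implies \eqref{weakc}, so Theorem \ref{general} gives \eqref{bound}. Conversely, if $0<N(\mu)<\infty$, then testing \eqref{gop} with $(\mu|B)/N(\mu)$ gives $\mu(B)\le N(\mu)\gamma(B\cap E)$.
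\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a), sufficiency is Theorem \ref{general}. For necessity, choose $\nu_j$ on $F_j$ with $\|\nu_j\|=\|\mu_j\|$ and $\sup_jN(\nu_j)<\infty$. By Theorem \ref{masses}, $\nu=\sum\nu_j$ has $N(\nu)<\infty$. Hence
$$
\sum_{D_j\subset B}\|\mu_j\|\le\nu(B)\le N(\nu)\,\gamma\Bigl(B\cap\bigcup_jF_j\Bigr).
$$
For (b), let $\nu$ be a measure on $\bigcup E_j$ with $N(\nu)\le1$, and split it into measures $\nu_j$ on $E_j$. As $\|\nu_j\|\lesssim\gamma(F_j)$, there are $\nu_j'$ on $F_j$ with $\|\nu_j'\|=\|\nu_j\|$ and $N(\nu_j')\lesssim1$. Theorem \ref{masses} gives $N(\sum\nu_j')\lesssim1$, so $\|\nu\|\lesssim\gamma(\bigcup F_j)$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{haus}]
The measure $\mu=(2C_0)^{-1}\cH^n|E$ has $\Theta(\mu)\le1$. Given $B_0$, construct $u$ and $\cF$ as in Section \ref{begin}. For $B\in\cF_k$, choose $\nu$ on $B\cap E$ with $N(\nu)\le1$ and $\|\nu\|\ge\mu(B)$. By Lemma \ref{half} and the growth of $\nu$, the set $Y_B=\{y\in B\cap E:J_{\mu|4B}(y)\le A\}$ satisfies
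$$
\mu(B)\le2\nu(Y_B)\lesssim\cH^n(Y_B)=2C_0\mu(Y_B).
$$
By \eqref{level}, $|u(y,0)-k|\lesssim1$ on $Y_B$. So the sets $Y_B$, $B\in\cF$, have bounded overlap, and $\sum_{B\in\cF}\mu(B)\lesssim C_0\mu(4B_0)$. Now \eqref{sumF} and Lemma \ref{T1} give $N(\mu)\lesssim C_0^{1/2}$.
\end{proof}

\section{Sharpness of the theorems}\label{sh}

The examples work for every $n\ge1$. They must satisfy \eqref{mainc} for all balls, including those that barely meet $E$. The next lemma takes care of this.

\begin{lemma}\label{dens}
Let $E$ be a bounded Borel set with $\gamma(E\cap B(x,r))\ge\alpha r^n$ for $x\in E$ and $0<r\le\diam E$, where $0<\alpha\le1$. Then every measure $\mu$ on $E$ with $\Theta(\mu)<\infty$ satisfies $\mu(B)\lesssim\alpha^{-1}\Theta(\mu)\gamma(B\cap E)$ for all balls $B$.
\end{lemma}

\begin{proof}
We may assume that $\Theta(\mu)=\alpha$. For $x\in E\cap B$ let $r(x)=\dist(x,\partial B)/2$. If some $r(x)$ exceeds $\diam E$, then $E\subset B$, and $\mu(B)\lesssim\alpha(\diam E)^n\le\gamma(E)$.

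Otherwise select balls $B_i=B(x_i,r(x_i))$ such that the $2B_i$ are disjoint and the $10B_i$ cover $E\cap B$. Partition $E\cap B$ into Borel sets $V_i\subset10B_i$. By hypothesis, $E\cap B_i$ carries a measure $\tau_i$ of mass $\mu(V_i)/(2\cdot10^n)$ with $N(\tau_i)\le1$. By Lemma \ref{glue} with $\Gamma=\partial B$, all finite sums of the $\tau_i$ have $N\lesssim1$. Hence $\gamma(B\cap E)\gtrsim\mu(B)$.
\end{proof}

We shall use the corner Cantor construction. Let $q=2^{-(n+1)/n}<1/2$. Starting from the unit cube, replace each cube $Q$, of side $\ell(Q)$, by its $2^{n+1}$ corner cubes of side $q\ell(Q)$. Generation $k$ consists of $q^{-nk}$ cubes. Fix $\ve=\ve(n)>0$ so small that the closed ball of radius $20\ve\ell(Q)$ concentric with $Q$ lies in $Q$ and misses its children. These balls, for all $Q$, are disjoint.

For each cube $Q$ of generation $T\ge1$, spread the mass $\ell(Q)^n$ uniformly over the concentric sphere of radius $\ve\ell(Q)$. Let $\omega_T$ be the sum of these measures. Then $\Theta(\omega_T)\lesssim1$, and we have the well-known bound
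\begin{equation}\label{cantor}
N(\omega_T)\gtrsim\sqrt T .
\end{equation}
Indeed, any hyperplane is at distance at least $(1/2-q)\ell(Q)$ from one of the children of $Q$. So $a_{\omega_T}(x,r)\gtrsim1$ whenever $x\in\supp\omega_T$ and $\diam Q<r<2\diam Q$ for a cube $Q\ni x$ of generation less than $T$. Thus $J_{\omega_T}\gtrsim T$ on the support, and \eqref{DT} gives \eqref{cantor}.

\subsection{The exponents}

Given $\kappa,C_0\ge1$, put
$$
P=\lceil C_0^2\rceil,\qquad S=\lceil\kappa C_0\rceil,\qquad T=PS.
$$
We keep the spheres and measures that make up $\omega_T$. In addition, for every cube $Q$ of generation $0,P,\dots,(S-1)P$, we spread the mass $\ell(Q)^n/S$ uniformly over the concentric sphere of radius $\ve C_0^{-1/n}\ell(Q)$. In both cases denote the sphere by $E_Q$, the closed ball it bounds by $D_Q$, and the measure by $\mu_Q$. Let $E=\bigcup E_Q$ and $\mu=\sum\mu_Q$.

The balls $20D_Q$ are disjoint, $N(\mu_Q)\lesssim1$, and $\gamma(E_Q)\lesssim\kappa\|\mu_Q\|$. Every cube $Q$ of generation at most $T$ has $\mu(Q)\le2\ell(Q)^n$. A ball of radius $r$ meets boundedly many cubes with $\ell(Q)\asymp r$, and boundedly many spheres $E_Q$ with $\ell(Q)\ge r$. So $\Theta(\mu)\lesssim1$. By \eqref{cantor},
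\begin{equation}\label{lower}
N(\mu)\ge N(\omega_T)\gtrsim\kappa^{1/2}C_0^{3/2}.
\end{equation}

We claim that every cube $Q$ of generation $k\le T$ satisfies
\begin{equation}\label{capQ}
\gamma(E\cap Q)\gtrsim\ell(Q)^n/C_0 .
\end{equation}
Let $k'$ be the least multiple of $P$ with $k'\ge k$. For each $Q'\subset Q$ of generation $k'$, spread the mass $\ell(Q')^n/C_0$ uniformly over $E_{Q'}$, and call the sum $\nu$. Then $\|\nu\|=\ell(Q)^n/C_0$ and $\Theta(\nu)\lesssim1$. Let $s$ be the radius of these spheres. For $x\in\supp\nu$,
$$
a_\nu(x,t)\lesssim
\begin{cases}
(t/s)^2,&t\le s,\\
(s/t)^{2n},&s\le t\le q^{k'},\\
C_0^{-2},&q^{k'}\le t\le q^k,\\
(q^k/t)^{2n},&t\ge q^k.
\end{cases}
$$
The first bound comes from the tangent hyperplane, and the others from $a_\nu\le4\theta_\nu^2$. Hence $J_\nu\lesssim1+P/C_0^2\lesssim1$ on $\supp\nu$. By Lemma \ref{T1}, $N(\nu)\lesssim1$, which proves \eqref{capQ}.

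Now let $x\in E_Q$ and $r\le\diam E$. If $r>\diam Q$, then $B(x,r)$ contains a cube of the construction with side $\asymp r$. If $r\le\diam Q$, then the spherical cap $E_Q\cap B(x,r)$ has area, and hence capacity, $\gtrsim r^n/C_0$. In both cases $\gamma(E\cap B(x,r))\gtrsim r^n/C_0$. By Lemma \ref{dens}, $\mu(B)\lesssim C_0\gamma(B\cap E)$ for all balls.

After multiplying $\mu$ by a small dimensional constant, the hypotheses of Theorem \ref{main} hold with parameters $A\kappa$ and $AC_0$. So \eqref{lower} proves part (a) of that theorem. For $\kappa=1$ we have $\mu\asymp\cH^n|E$, which proves the sharpness in Theorem \ref{haus}.

\subsection{Overlapping discs}

The next example is in the spirit of Tolsa's example presented in \cite{RV}. Fix $0<\lambda<1$. Let $D_0=E_0$ be the closed unit ball, and let $\mu_0$ be Lebesgue measure on it. Choose cubes $Q_k$, $k\ge1$, of side $c(\lambda)2^{-k}$, such that the $2Q_k$ are disjoint and lie in $D_0\setminus\lambda D_0$. Transplant $\omega_k$ to $Q_k$ by a similarity and multiply it by $\ell(Q_k)^n$; this preserves $\Theta$ and $N$. Let $E_j$, $D_j$, $\mu_j$, $j\ge1$, be all the resulting spheres, the closed balls they bound, and the measures on them.

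The balls $\lambda D_j$, $j\ge0$, are disjoint, and no point lies in more than two of the $D_j$. We have $N(\mu_j)\lesssim1$ and $\gamma(E_j)\lesssim\|\mu_j\|$. If a ball of radius $r$ meets several $Q_k$, all of them have side $\lesssim r$; hence $\Theta(\mu)\lesssim1$. Since $E=D_0$, Lemma \ref{dens} gives \eqref{mainc}. But $N(\mu)=\infty$ by \eqref{cantor}. Multiplying all the measures by a small constant, we obtain part (b) of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{shape}}

Here constants may depend on $\Omega$. Put $\Gamma=\partial\Omega$.

Suppose that (b) holds. Then (T2) holds for some $K$: otherwise there are $\sigma_k$ on $\Gamma$ with $\Theta(\sigma_k)\le1$ and $N(\sigma_k)\ge4^k$, and $\sum2^{-k}\sigma_k$ violates (b). So every family of disjoint similar copies of $\Omega$ is admissible, and (a) follows from Theorem \ref{general}.

Suppose now that a measure $\sigma$ on $\Gamma$ has $\Theta(\sigma)\le1$ and $N(\sigma)=\infty$. Given $0<t\le1$ and a small $\delta>0$, take a maximal $\delta$-separated set $\{z_i\}\subset\Gamma$, and partition $\Gamma$ into Borel sets $V_i\subset B(z_i,\delta)$. Put $s_i=(t\sigma(V_i))^{1/n}\le\delta$, and discard the indices with $s_i=0$. By the exterior corkscrew condition, $B(z_i,s_i/2)\setminus\overline\Omega$ contains a copy of $\overline\Omega$ of diameter $\asymp s_i$. These copies are disjoint. Give each of them Lebesgue measure, normalized to have mass $s_i^n$, and let $\eta_{t,\delta}$ be the sum of these measures. Then
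\begin{equation}\label{eta}
\Theta(\eta_{t,\delta})\lesssim1,\qquad\eta_{t,\delta}(B(x,r))\lesssim tr^n\quad\text{for }r\ge\delta,
\end{equation}
and $\eta_{t,\delta}\to t\sigma$ weakly as $\delta\to0$.

It follows that $N(\eta_{t,\delta})\to\infty$. Indeed, suppose that $N(\eta_{t,\delta})\le M$ along a sequence $\delta\to0$. Given a ball $B$, take a continuous $\psi$ with $\chi_B\le\psi\le\chi_{4B}$. For each $r$, the functions $a_{\psi\eta_{t,\delta}}(\cdot,r)$ converge locally uniformly to $a_{t\psi\sigma}(\cdot,r)$. By \eqref{DT} and Fatou's lemma, $\int J_{t\psi\sigma}\,d(t\psi\sigma)\lesssim M^2t\sigma(4B)$. Then Lemma \ref{T1} gives $N(\sigma)<\infty$, a contradiction.

We carry out this construction in stages $k=1,2,\dots$, with $t=2^{-k}$ and $\delta=\delta_k$. We choose $\delta_k$ so small that $N(\eta_{2^{-k},\delta_k})\ge k$, and that all copies of earlier stages are at distance at least $4\delta_k$ from $\overline\Omega$. Let the sets $E_j=D_j$ be all these copies, with their measures $\mu_j$, together with $\overline\Omega$ itself and its Lebesgue measure. They are disjoint, $N(\mu_j)\lesssim1$, $\gamma(E_j)\lesssim\|\mu_j\|$, and $N(\mu)=\infty$.

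If a ball of radius $r$ meets copies of stage $k$ and of an earlier stage, then $r\ge\delta_k$. So \eqref{eta} gives $\Theta(\mu)\lesssim1+\sum_k2^{-k}\lesssim1$. Finally, for $x\in E$ and $r\le\diam E$, the set $E\cap B(x,r)$ contains a ball of radius $\asymp r$. For $x\in\overline\Omega$ this follows from the interior corkscrew condition. For $x$ in the copy placed near $z_i$, use that copy if $r\le s_i$, and use $\Omega\cap B(z_i,r/2)$ if $r>s_i$. Lemma \ref{dens} now gives \eqref{mainc}. After multiplying the measures by a small constant, we see that (a) fails. \qed

\begin{remark}
The criterion fails for copies of the von Koch snowflake domain, although it is a quasidisc. Indeed, three of the four similarities that generate the Koch curve define an Ahlfors--David regular self-similar subset of dimension one, which is not contained in a line. Its natural measure $\sigma$ has $\Theta(\sigma)<\infty$, and $J_\sigma=\infty$ on the support by self-similarity. So $N(\sigma)=\infty$ by \eqref{DT}.
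\end{remark}

\section{Question on other kernels}

Our proof uses codimension one through Theorem \ref{known}. Consider instead an arbitrary antisymmetric Calder\'on--Zygmund kernel, and define its capacity by the right-hand side of \eqref{gop}. Does \eqref{bound} remain true with the same exponents, at least for separated balls? The argument above does not decide this.

\end{document}
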